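\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Ol}{\Omega_{1}}
\newcommand{\Or}{\Omega_{2}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Global Regularity for a Time-Dependent\\ Local-Nonlocal Transmission Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the quasigeostrophic model of Kriventsov, in which an active scalar is dissipated by the Laplacian on one side of an interface and by a half Laplacian on the other. Regularity was known for stationary solutions with symmetric coupling. We treat the evolution problem, for Lipschitz interfaces and the whole range of coupling parameters, including the nonvariational values that come from the physical derivation. Bounded square integrable data of any size give global solutions which are H\"older continuous for positive times, and H\"older data give a unique H\"older solution. At a smooth interface we compute the H\"older exponent from the normal velocity, and show that it is optimal in the physical case. Along the way we prove a De Giorgi estimate for the linear parabolic transmission problem with measurable time-dependent coefficients and any nonlocal order. This answers a question of Kriventsov.
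\end{abstract}

\tableofcontents

\section{Introduction}

Suppose a hypersurface $\Gamma$ splits $\Rn$, $n\ge2$, into open sets $\Ol$ and $\Or$. Taking $n=2$, with $\Ol$ the sea and $\Or$ the land, Kriventsov \cite{Kr} derived from the quasigeostrophic system an active scalar equation whose dissipation is of order two over the sea and of order one over the land. Its weak form asks that, for all $\phi\in C_c^\infty(\Rn\times(0,\infty))$,
\begin{align}
\int_0^\infty\bigg\{&-\int u\,\partial_t\phi-\int u\ip{b}{\nabla\phi}+\int_{\Ol}\ip{\nabla u}{\nabla\phi}-\int f\phi\nonumber\\
&+\int_{\Or}\int_{\Or}\frac{[u(x)-u(y)][\phi(x)-\phi(y)]}{|x-y|^{n+1}}\,dy\,dx\label{eq:model}\\
&+\int_{\Or}\int_{\Ol}\frac{[u(x)-u(y)][\nu_1\phi(x)-\nu_2\phi(y)]}{|x-y|^{n+1}}\,dy\,dx\bigg\}dt=0.\nonumber
\end{align}
The velocity is $b=\cR u:=J\vec Ru$, where $\vec R$ is the vector of Riesz transforms and $J$ is a fixed skew-symmetric matrix. The model is posed for $\nu_1>0$ and $\nu_2\ge0$, and the derivation produces $\nu_1=2$, $\nu_2=0$.

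The main theorem of \cite{Kr} concerns stationary solutions, with $\nu_1=\nu_2$ and $\Gamma\in C^{1,1}$. Continuity for the evolution is left open there, even for linear equations once the coefficients depend on time, and we know of no later result on it. We solve the evolution problem for all $\nu_1>0$ and $\nu_2\geq 0$. In the statement, Condition \ref{cond} holds for every bounded Lipschitz domain and every Lipschitz graph. A \emph{regular} solution is, in essence, one which is H\"older continuous on $\Rn\times[t_1,T]$ for all $0<t_1<T$; see Definition \ref{def:reg}.

\begin{thm}\label{thm:main}
Let $\nu_1>0$ and $\nu_2\ge0$, and let $\Gamma$ satisfy Condition \ref{cond}. Assume that $f\in C^{\gamma}(\Rn\times[0,T])\cap L^\infty(0,T;L^2(\Rn))$ for some $\gamma\in(0,1)$ and all $T$.
\begin{enumerate}
\item For every $u_0\in L^2\cap L^\infty(\Rn)$, equation \eqref{eq:model} has a global regular solution with initial value $u_0$.
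\item If also $u_0\in C^\gamma(\Rn)$, there is exactly one such solution which is H\"older continuous on $\Rn\times[0,T]$ for every $T$.
\end{enumerate}
\end{thm}

There are two obstacles. The first, pointed out in \cite{Kr}, is already present for the linear problem $(P^*)$ of Section 2. This is the parabolic transmission problem with measurable coefficients $A(x,t)$, $a(x,y,t)$ and nonlocal order $2s$. It carries a parameter $\mu$ which stands for $\nu_2/\nu_1$; the equation of \cite{Kr} is the case $\mu=1$. At distance $r$ from $\Gamma$ the natural time scale is $r^2$ on one side and $r^{2s}$ on the other, so no family of cylinders suits both.

We therefore treat the sides one after the other. On the fast time scale we use cutoffs which enter $\Or$ only in a very thin layer. They show that $u|_{\Ol}$ satisfies the usual Caccioppoli inequalities up to an error which decays like a power of $r$, and this suffices for H\"older continuity on $\overline{\Ol}$. On the slow time scale, $u|_{\Ol}$ then serves as a continuous exterior datum for the nonlocal equation.

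\begin{thm}\label{thm:lin}
Let $0<s<1$, $0<\mu\le\Lambda$, $0<R\le1$ and $q>1+\frac n{2s}$, and let $\Gamma$ satisfy Condition \ref{cond}(a). Assume either that $b=0$, or that $s\ge\frac12$, $\dv b=0$ and $\sup_t\|b\|_{L^p(\Rn)}\le B$ for some $p\in[\frac n{2s-1},\infty]$. Then every weak solution of $(P^*)$ on $Z=B_R\times(-R,0]$ satisfies
\[
\|u\|_{C^\alpha(B_{R/2}\times(-R/2,0])}\le C\left(\|u\|_{L^\infty(\Rn\times(-R,0))}+\|f\|_{L^q(Z)}+\|F\|_{L^\infty(Z)}\right).
\]
Here $\alpha>0$ and $C$ depend on $n,s,\lambda,\Lambda,p,q,B,R$ and the constants in Condition \ref{cond}(a), and not on $\mu$.
\end{thm}

For time-independent solutions this contains the linear cases of \cite[Theorem 1.2]{Kr}, without the assumption that $u$ is a vanishing-viscosity limit.

The second obstacle is that the maximum principle places $b$ only in $BMO$. On the whole space this is enough, because the mean of $b$ can be removed by passing to a moving frame \cite{CV}. The interface does not move with that frame, and a strong flow across it does reduce the regularity, as the next theorem shows. Set $c_n=\int_{\RR^{n-1}}(1+|y|^2)^{-(n+1)/2}dy$.

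\begin{thm}\label{thm:opt}
In the setting of Theorem \ref{thm:main}, let $u$ be a regular solution and $t_0>0$. Assume $\Gamma$ is $C^{1,1}$ near $x_0\in\Gamma$, and let $e$ be the unit normal at $x_0$ pointing into $\Or$. Let $\alpha_0$ be the unique zero in $(0,1)$ of
\[
\Theta(\alpha)=c_n\left(\nu_1-2+2\pi\alpha\cot\pi\alpha\right)+\alpha\ip{b(x_0,t_0)}{e}.
\]
\begin{enumerate}
\item For each $\alpha<\alpha_0$ there is a neighborhood of $(x_0,t_0)$ in which $u$ is $C^\alpha$ and $u|_{\overline{\Ol}}$ is $C^{1+\alpha,(1+\alpha)/2}$.
\item Let $\nu_2=0$ and $u_0=0$, and let $f\in C_c^\infty(\Or)$ be nonnegative, nonzero and independent of time. Then the solution in Theorem \ref{thm:main}(2) is not $C^\alpha$ near $(x_0,t_0)$ for any $\alpha>\alpha_0$.
\end{enumerate}
\end{thm}

In the physical case $\alpha_0=\frac12+\frac1\pi\arctan\frac{\ip be}{4\pi}$, which is small when a strong wind blows from land to sea. So the exponent depends on the size of $b$, while the size of $b$ depends on the exponent.

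We break this circle as follows. Let $\omega(k)$ be the oscillation of $u$ at distance $e^{-k}$ from $\Gamma$. The velocity there has size $S(k)$, where roughly $S'=\omega$. A drift of size $S$ still allows the decay $\omega'=-c\omega/S$, because mass near $\Gamma$ keeps jumping into $\Ol$. Along this system $\omega+c\log S$ is constant. Hence $S$ stays bounded, however large $\omega(0)$ is. Proposition \ref{prop:vel} turns this computation into a barrier.

Let us place these arguments among earlier ones. Without an interface, global regularity for the critical quasigeostrophic equation is due to Caffarelli and Vasseur \cite{CV} and to Kiselev, Nazarov and Volberg \cite{KNV}. We use the moving frame of the former. Our first-contact argument is in the spirit of the latter, and of the time-dependent moduli of \cite{Ki}. Bounded domains with the spectral Dirichlet half Laplacian are treated in \cite{SV,CIN}; there the velocity is tangent to the boundary. The dependence of boundary exponents on a critical drift appears in \cite{Kr} and \cite{FR}. Our nonlocal De Giorgi lemma uses the cross term of Caffarelli, Chan and Vasseur \cite{CCV}, in an arrangement close to that of \cite{Liao}. For other local-nonlocal couplings, see \cite{GQR,BC}.

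Some questions remain. We do not prove uniqueness for data which are merely bounded, and we prove optimality of $\alpha_0$ only for $\nu_2=0$. We make no claim about the existence or uniqueness of stationary solutions. The second question of \cite{Kr}, on couplings $\nu\le0$, is not addressed.

\section{Notation and Definitions}

H\"older spaces in $(x,t)$ refer to the Euclidean distance unless two exponents are shown, and their norms include the supremum. Constants $c,C$ may change between occurrences. We write $d(x)=\dist(x,\Gamma)$.

\subsection{Basic Definitions}

\begin{condition}\label{cond}
The space $\Rn$ is the disjoint union of the nonempty open sets $\Ol,\Or$ and their common boundary $\Gamma$. Moreover:
\begin{enumerate}
\item[(a)] There are $r_\Gamma,L_\Gamma>0$ such that, in the ball of radius $r_\Gamma$ about any point of $\Gamma$ and after a rotation, $\Ol=\{x_n<g(x')\}$ with $g$ an $L_\Gamma$-Lipschitz function.
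\item[(b)] $|\{d<1\}\cap B_R(z)|\le CR^{n-1}$ for all $z\in\Rn$ and $R\ge1$.
\end{enumerate}
\end{condition}

Part (b) serves only to control the solution at spatial infinity. From (a), for $0<\delta\le r\le1$, $x\in\overline{\Ol}$ and any $z$,
\begin{equation}\label{eq:geom}
|\Ol\cap B_r(x)|\ge cr^n,\qquad|\{d<\delta\}\cap B_r(z)|\le C\delta r^{n-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:V}
V(x):=\int_{\Ol}\frac{dy}{|x-y|^{n+1}}\ge\frac c{d(x)}\qquad\text{if }x\in\Or,\ d(x)\le1.
\end{equation}
We fix a regularized distance $\rho$ \cite[Chapter VI]{St1}. It is smooth off $\Gamma$, with $c\min\{d,1\}\le\rho\le\min\{d,1\}$, $|\nabla\rho|\le C$ and $|D^2\rho|\le C/\rho$.

Let $A(x,t)$ be a measurable matrix with $\ip{A\xi}\xi\ge\lambda|\xi|^2$ and $|A|\le\Lambda$. Let $a(x,y,t)\in[\lambda,\Lambda]$ be measurable and symmetric in $x,y$. Put $k=a|x-y|^{-n-2s}$ off $\Ol\times\Ol$, and $k=0$ on $\Ol\times\Ol$. Define
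\[
B_L[u,\phi]=\int_{\Ol}\ip{A\nabla u}{\nabla\phi},\qquad B_N[u,\phi]=\frac12\iint[u(x)-u(y)][\phi(x)-\phi(y)]k,
\]
and $D[u,\phi]=-\int u\ip b{\nabla\phi}$. The energy space is $H=H^1(\Ol)\cap H^s(\Rn)$. By Sobolev extension, $B_L[u,u]+B_N[u,u]+\|u\|_{L^2}^2$ is comparable to $\|u\|_H^2$. The space $C_c^\infty(\Rn)$ is dense in $H$: subtract an $H^1$ extension of $u|_{\Ol}$, and translate the remainder into $\Or$ in each chart.

Let $\mu>0$ and $m=1_{\Ol}+\mu1_{\Or}$, and let $b$ be as in Theorem \ref{thm:lin}. A \emph{weak solution of $(P^*)$} on $\Omega\times I$ is a function $u\in L^\infty(\Rn\times I)$ such that $\chi u\in L^2(I;H)$ for all $\chi\in C_c^\infty(\Omega)$, and
\begin{align*}
\int_I\Big\{-\int mu\,\partial_t\phi&+B_L[u,\phi]+\mu B_N[u,\phi]+\mu D[u,\phi]+(1-\mu)\int_{\Ol}\ip b{\nabla u}\phi\Big\}dt\\
&=\int_I\Big\{\int mf\phi+\int_{\Ol}\ip F{\nabla\phi}\Big\}dt
\end{align*}
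for all smooth $\phi$ compactly supported in the interior of $\Omega\times I$.

In Sections 5 and 6 we take $s=\frac12$, $A=I$ and $F=0$, with $a=2$ on $\Or\times\Or$ and $a=\nu_1$ elsewhere. We then write
\[
\cL u(x)=P.V.\int[u(x)-u(y)]k(x,y)\,dy\quad(x\notin\Gamma),\qquad\cP=\partial_t+\ip b\nabla+\cL.
\]
For $\mu=\nu_2/\nu_1>0$, the problem $(P^*)$ is formally \eqref{eq:model} tested with $m\phi$. Lemma \ref{lem:int} makes this precise.

For $z\in\Rn$ and $n-1<\kappa<n$ we use the weights
\[
\varphi=\varphi_{z,\kappa}=(1+|x-z|^2)^{-\kappa/2},\qquad\xi=\sqrt\varphi,
\]
and we set $\|v\|_X^2=\sup_z\int v^2\varphi_{z,n-1/2}$. Note that $L^2\subset X$.

\begin{defn}\label{def:reg}
A solution $u$ of \eqref{eq:model} is \emph{regular} if, for all $0<t_1<T$,
\[
\sup_{0<t<T}\left(\|u(t)\|_{L^\infty}+\|u(t)\|_X\right)<\infty,\qquad\nabla u\in L^2_{\rm loc}(\overline{\Ol}\times[t_1,T]),
\]
and $u\in C^\alpha(\Rn\times[t_1,T])$ for some $\alpha>0$ depending on $t_1,T$. Its initial value is $u_0$ if $u(t)\to u_0$ in $L^2_{\rm loc}$ as $t\to0$.
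\end{defn}

All integrals in \eqref{eq:model} converge absolutely for such $u$.

\subsection{Tools}

We quote four known results.

\medskip\noindent\textbf{(T1)} \emph{De Giorgi classes} (\cite[Chapter II]{LSU}, \cite{Gu}). Let $Q_r=B_r\times(-r^2,0]$ and $u\in L^\infty_tL^2_x\cap L^2_tH^1_x(Q_1)$. Suppose that for all $l\in\RR$, both signs, all Lipschitz cutoffs $\zeta(x)$ and almost all $t_1<t_2$, the function $v=(u-l)_\pm$ satisfies
\[
\int v^2\zeta^2\Big|_{t_1}^{t_2}+c\int_{t_1}^{t_2}\!\!\int|\nabla v|^2\zeta^2\le C\int_{t_1}^{t_2}\!\!\int v^2|\nabla\zeta|^2.
\]
Then $[u]_{C^{\beta_0}(Q_{1/2})}\le C_0\|u\|_{L^2(Q_1)}$, where $\beta_0>0$ and $C_0$ depend only on $n,c,C$.

\medskip\noindent\textbf{(T2)} \emph{Whitney extension} \cite[Chapter VI]{St1}. Let $0<\beta<1$ and $u\in C^\beta(\overline{\Ol}\times I)$, continued constantly in $t$ beyond the compact interval $I$. It has an extension $U\in C^\beta(\RR^{n+1})$ of comparable norm which is smooth over $\Or$, where $|D^j_{x,t}U|\le C\|u\|_{C^\beta}d^{\beta-j}$ for $j=1,2$. The value $U(x,t)$ is a convex combination of values of $u$ at points within $Cd(x)$ of $(x,t)$. Splitting the integral $\cL U$ at $|x-y|=d/2$, we obtain
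\begin{equation}\label{eq:PU}
|\cP U|\le C(1+\|b\|_{L^\infty})\|u\|_{C^\beta}\,d^{\beta-1}\qquad\text{in }\Or.
\end{equation}

\medskip\noindent\textbf{(T3)} \emph{Interior differentiability} \cite[Theorem 1.1]{Si}. Let $0<\alpha<1$, and let $v$ be a smooth bounded solution of $\partial_tv+\ip b{\nabla v}+c(-\triangle)^{1/2}v=f$ on $\Rn\times[-1,0]$. Then
\[
\sup_{t\ge-1/2}\|v\|_{C^{1,\alpha}(\Rn)}\le C\big(\|v\|_{L^\infty}+\sup_t\|f\|_{C^\alpha(\Rn)}\big),
\]
where $C$ depends on $n,c,\alpha$ and $\sup_t\|b\|_{C^\alpha}$.

\medskip\noindent\textbf{(T4)} \emph{Conormal Schauder theory} \cite{Li}. A bounded weak solution of the heat equation, with Neumann data of class $C^{\alpha,\alpha/2}$ on a $C^{1,\alpha}$ portion of the boundary, is locally $C^{1+\alpha,(1+\alpha)/2}$ up to that portion.

\medskip
The next two lemmas are proved in the appendix. The possibility of treating the drift as in the first one is mentioned in \cite[Section 3]{Kr}.

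\begin{lem}\label{lem:drift}
For $b$ as in Theorem \ref{thm:lin}, $D$ extends to a form on $H^s(\Rn)$ with $|D[v,\phi]|\le C\|b\|_{L^p}\|v\|_{H^s}\|\phi\|_{H^s}$. If $\zeta$ is bounded and Lipschitz, and either $l\ge0$ or $\zeta$ has compact support, then
\[
D[v,(v-l)_+\zeta^2]=-\int(v-l)_+^2\zeta\ip b{\nabla\zeta}.
\]
\end{lem}

Write $N[\zeta](x)=\int[\zeta(x)-\zeta(y)]^2|x-y|^{-n-2s}dy$.

\begin{lem}\label{lem:wt}
Let $s=\frac12$ and $0<\epsilon\le1$. The following hold uniformly in $z$.
\begin{enumerate}
\item $|\nabla\xi|\le C\xi$, and $N[\xi](x)+\int_{|x-y|>1}\varphi(y)|x-y|^{-n-1}dy\le C\varphi(x)$.
\item $\int_{\{d<1\}}\rho^{\epsilon-1}\varphi\le C_\epsilon$, and $\int_{\Ol}v^2\rho^{\epsilon-1}\varphi\le C_\epsilon\int_{\Ol}(v^2+|\nabla v|^2)\varphi$.
\item Calder\'on-Zygmund operators are bounded on $L^2(\rho^{\epsilon-1}\varphi\,dx)$.
\item If $\epsilon\le\frac14$, then $N[\rho^\epsilon\xi]\le C(\epsilon^2\rho^{2\epsilon-1}+1)\varphi$, with $C$ independent of $\epsilon$.
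\end{enumerate}
\end{lem}

The kernel $K$ of $\cR$ is a multiple of $Jx/|x|^{n+1}$. Fix a smooth $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\cR_j$ be convolution with
\[
K_j(x)=K(x)\left[\eta(|x|/j)-\eta(j|x|)\right].
\]
These kernels are smooth, compactly supported, odd and divergence free, and they satisfy the Calder\'on-Zygmund conditions uniformly. By the Cauchy-Schwarz inequality, the region $|x-y|>R\ge1$ contributes at most $CR^{-1/4}\|v\|_X$ to $\cR_jv(x)$. Thus, uniformly in $j$ and also for $\cR$,
\begin{gather}
|\cR_jv(x)|\le C\|v\|_X+C\int_0^1\sup_{|y-x|\le\sigma}|v(y)-v(x)|\,\frac{d\sigma}\sigma,\label{eq:dini}\\
\|\cR_jv\|_{BMO}\le C\|v\|_{L^\infty},\qquad\|\cR_jv\|_X\le C\|v\|_X,\label{eq:bmo}
\end{gather}
and $\|\cR_jv\|_{C^\alpha}\le C(\|v\|_{C^\alpha}+\|v\|_X)$. If $v_j$ is bounded in $C^\alpha\cap X$ and tends to $v$ locally uniformly, then $\cR_jv_j$ and $\cR v_j$ tend to $\cR v$ locally uniformly. In particular, the velocity of a regular solution is continuous for $t>0$.

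\section{Energy Estimates}

By Lemma \ref{lem:drift}, all the forms in $(P^*)$ are bounded on $H$. A weak solution therefore has $\partial_t(m\chi u)\in L^2(I;H^*)$ for each cutoff $\chi$. It is continuous in time with values in $L^2_{\rm loc}$, and Steklov averaging justifies the usual test functions.

\begin{lem}\label{lem:en}
Let $u$ be a weak solution of $(P^*)$ on $\Omega\times I$, with $\mu\le\Lambda$.
\begin{enumerate}
\item If $v=(u-l)_\pm$ and $\zeta(x)$ is Lipschitz with compact support in $\Omega$, then
\begin{align}
\frac d{dt}\int mv^2\zeta^2+\lambda\int_{\Ol}|\nabla v|^2\zeta^2&\le C\int_{\Ol}\left(v^2|\nabla\zeta|^2+(|b|^2v^2+|F|^2)\zeta^2\right)\nonumber\\
&\quad+C\int\left(v^2N[\zeta]+|b|v^2|\zeta\nabla\zeta|+|f|v\zeta^2\right).\label{eq:en1}
\end{align}
If $\zeta=0$ on $\Ol$, this holds with $m$ replaced by $1$.
\item Let $\psi(x,t)$ be bounded and Lipschitz. On a time interval during which $w=(u-\psi)_+$ vanishes on $\Ol$ and outside a compact subset of $\Omega$,
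\begin{equation}\label{eq:en2}
\frac12\frac d{dt}\int w^2+B_N[u,w]=\int\left(f-\partial_t\psi-\ip b{\nabla\psi}\right)w.
\end{equation}
\end{enumerate}
The constants do not depend on $\mu$.
\end{lem}

\begin{proof}
For (1) it is enough to treat $v=(u-l)_+$. Test with $v\zeta^2$. We have
\begin{align}
[u(x)-u(y)][v\zeta^2(x)-v\zeta^2(y)]&\ge[v(x)-v(y)][v\zeta^2(x)-v\zeta^2(y)]\nonumber\\
&\ge-v(x)v(y)[\zeta(x)-\zeta(y)]^2,\label{eq:alg}
\end{align}
so $B_N[u,v\zeta^2]\ge-C\int v^2N[\zeta]$. Lemma \ref{lem:drift} handles $D$, and Young's inequality handles the integrals over $\Ol$. If a test function vanishes on $\Ol$, all those integrals disappear and the equation may be divided by $\mu$. This gives the last claim of (1). It also gives (2), because $D[u,w]=\int\ip b{\nabla\psi}w$ by Lemma \ref{lem:drift}.
\end{proof}

The values of $k$ on $\Ol\times\Ol$ do not enter \eqref{eq:en2}. When using that identity we may therefore assume $\lambda\le k|x-y|^{n+2s}\le\Lambda$ everywhere.

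\section{Local H\"older Continuity}

\subsection{The Local Side}

It will be important later that the following estimate involves only a subcritical norm of the drift.

\begin{prop}\label{prop:loc}
Let $u$ be a weak solution of $(P^*)$ on $B_R\times(-R,0]$, with $\mu\le\Lambda$ and $|u|\le1$. Assume $\|f\|_{L^q}+\|F\|_{L^\infty}\le1$ with $q>1+\frac n2$, and $\sup_t\|b\|_{L^p(B_R)}\le B$ with $p>n$. Then
\[
\|u\|_{C^\beta((\Ol\cap B_{3R/4})\times(-3R/4,0])}\le C,
\]
where $\beta>0$ and $C$ depend only on $n,s,\lambda,\Lambda,p,q,B,R,r_\Gamma,L_\Gamma$.
\end{prop}

\begin{proof}
Let $\zeta$ be supported in a ball of small radius $r$, with $|\zeta|+r|\nabla\zeta|\le N$, and let $0<t_2-t_1\le r^2$. For $\delta\in(0,1)$, apply \eqref{eq:en1} to
\[
\tilde\zeta=\zeta\left(1-\frac{\dist(x,\Ol)}{\delta r}\right)_+.
\]
This function equals $\zeta$ on $\Ol$ and has Lipschitz constant at most $2N/(\delta r)$, so $\int N[\tilde\zeta]\le C_Nr^n(\delta r)^{-2s}$. By \eqref{eq:geom}, its support meets $\Or$ in a set of measure at most $C\delta r^n$. Since $v\le1+|l|$, integration in time gives
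\begin{equation}\label{eq:almost}
\int_{\Ol}v^2\zeta^2\Big|_{t_1}^{t_2}+\lambda\int_{t_1}^{t_2}\!\!\int_{\Ol}|\nabla v|^2\zeta^2\le C\int_{t_1}^{t_2}\!\!\int_{\Ol}v^2|\nabla\zeta|^2+C_N(1+|l|)^2r^nE,
\end{equation}
where
\[
E=\delta+r^{2-2s}\delta^{-2s}+r^{1-n/p}\delta^{-1}+r^{2-2n/p}+r^2+r^{2-(n+2)/q}.
\]
Choosing $\delta=r^\kappa$ with $\kappa>0$ small gives $E\le Cr^\kappa$.

In a chart at $\Gamma$, set $\bar u(x,t)=u(x',g(x')-|x_n|,t)$. Away from $\Gamma$, set $\bar u=u$. The maps $x\mapsto(x',g(x')\pm x_n)$ are bilipschitz and preserve measure. Adding the inequalities for the two half spaces, we see that $\bar u$ satisfies \eqref{eq:almost} on full balls, with other constants and with $E=r^\kappa$.

For a cylinder $Q_r$ with any vertex in the chart, let $\sigma(r)=\inf_c(\fint_{Q_r}|\bar u-c|^2)^{1/2}$. We claim that there is $\theta\in(0,\frac14)$ such that, for all sufficiently small $r$,
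\begin{equation}\label{eq:camp}
\sigma(\theta r)\le\tfrac12\max\{\sigma(r),r^{\kappa/4}\}.
\end{equation}
Iteration and Campanato's criterion then prove the proposition.

Suppose \eqref{eq:camp} fails for a sequence of such functions and radii $r_i\to0$. Rescale each to $Q_1$, subtract its mean, and divide by $\max\{\sigma(r_i),r_i^{\kappa/4}\}$. The resulting functions $u_i$ have $\fint_{Q_1}u_i^2\le1$. For each fixed $l$ and $\zeta$, they satisfy the inequality in (T1) up to an error $O(r_i^{\kappa/2})$, uniformly in $t_1,t_2$. Taking $l=0$ and averaging in $t_1$ shows that they are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x(Q_{3/4})$.

For $\zeta$ supported in $B_{3/4}$, the functions $y_i(t)=\int(u_i-l)^2\zeta^2$ are therefore bounded, and
\[
y_i(t_2)\le y_i(t_1)+C(t_2-t_1)+o(1).
\]
So $y_i-Ct$ is within $o(1)$ of a monotone function, and a subsequence converges pointwise by Helly's theorem. Use this with $l=0,1$ and a countable family of $\zeta$ whose squares span a dense subspace of $L^2(B_{3/4})$. Along a subsequence, $u_i(t)$ then converges weakly in $L^2(B_{3/4})$ for every $t$, so $u_i$ converges strongly in $L^2_tH^{-1}_x$. By the gradient bound and interpolation, $u_i\to u_\infty$ strongly in $L^2(Q_{3/4})$.

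By lower semicontinuity, $u_\infty$ satisfies the hypotheses of (T1) on $Q_{3/4}$. Hence $\osc_{Q_\theta}u_\infty\le C\theta^{\beta_0}$, with $C$ independent of $\theta$. If $\theta$ was chosen to make this less than $\frac12$, we have a contradiction.
\end{proof}

\subsection{The Nonlocal Side}

From now on $q>1+\frac n{2s}$. The next lemma will be used both at the interface and away from it.

\begin{lem}\label{lem:growth}
Let $k$ be elliptic on all of $\Rn\times\Rn$, and let $v\le1$ be bounded on $\Rn\times[-1,0]$. Assume that for every Lipschitz $\psi$ with $0\le\psi\le1$ and $\psi=1$ outside $B_3$, the function $w=(v-\psi)_+$ lies in $C_tL^2_x\cap L^2_tH^s_x$ and satisfies
\[
\frac12\frac d{dt}\int w^2+B_N[v,w]\le\int\left(|f|+|\partial_t\psi|+|b||\nabla\psi|\right)w.
\]
Let $\|b\|_{L^q(B_3\times(-1,0))}\le B$ and $\sigma>0$. There are $\tau,\theta\in(0,\frac12)$, depending on $n,s,\lambda,\Lambda,q,B,\sigma$, such that if
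\[
\|f\|_{L^q(B_3\times(-1,0))}\le\theta\qquad\text{and}\qquad|\{v(\cdot,-\tau)\le0\}\cap B_1|\ge\sigma,
\]
then $v\le1-\theta/2$ on $B_1\times[-\tau/2,0]$.
\end{lem}

\begin{proof}
As in \cite{CCV}, write
\[
B_N[v,w]=B_N[w,w]+B_N[\psi,w]+\iint w(x)(\psi-v)_+(y)\,k,
\]
and note that $|B_N[\psi,w]|\le\frac12B_N[w,w]+C\int_{\{w>0\}}N[\psi]$. Suppose that $1-\psi$, the Lipschitz constant of $\psi$, and $\|f\|_{L^q}$ are all at most $N$. Then $w\le N$, and
\begin{align}
\int w^2\Big|_{t_1}^{t_2}&+c\int_{t_1}^{t_2}\Big([w]_{H^s}^2+\int w\cdot\int_{B_1}(\psi-v)_+\Big)dt\nonumber\\
&\le CN^2\,|\{w>0,\ t_1<t<t_2\}|^{1-1/q}.\label{eq:dg}
\end{align}

First take $\psi=0$ on $B_1$ and $\psi=1$ outside $B_{1+\delta}$. For $t\in[-\tau,0]$,
\[
\int_{B_1}v_+^2(t)\le|B_{1+\delta}|-\sigma+C\delta^{-2}\tau^{1-1/q}\le|B_1|-\frac\sigma2,
\]
if we choose $\delta$ and then $\tau$ small. So $\int_{B_1}(1-v_+)\ge\sigma/4$ at all these times.

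Next take $\psi=1-2\theta\eta_0(x)$, where $\eta_0$ is a cutoff in $B_3$ equal to $1$ on $B_2$. For small $\theta$ we have $\int_{B_1}(\psi-v)_+\ge\sigma/8$, so \eqref{eq:dg} yields $\int_{-\tau}^0\int w\le C\theta^2$. Hence
\begin{equation}\label{eq:small}
|\{v>1-\theta\}\cap(B_2\times(-\tau,0))|\le C\theta.
\end{equation}

Finally let $\eta_1(x,t)$ be a cutoff in $B_2\times(-\tau,0]$ equal to $1$ on $B_1\times[-\tau/2,0]$. Put
\[
\psi_j=1-\theta\left(\eta_1-\tfrac12+2^{-j-1}\right)_+,\qquad w_j=(v-\psi_j)_+,\qquad A_j=|\{w_j>0\}|.
\]
Where $w_{j+1}>0$ we have $w_j>2^{-j-2}\theta$. By \eqref{eq:dg} and the parabolic Sobolev inequality, $\|w_j\|_{L^{2+4s/n}}^2\le C\theta^2A_j^{1-1/q}$. Therefore
\[
A_{j+1}\le C^{j+1}A_j^{(1-1/q)(1+2s/n)},
\]
with $C$ independent of $\theta$. The exponent exceeds $1$ by the assumption on $q$, and $A_0\le C\theta$ by \eqref{eq:small}. For small $\theta$ we get $A_j\to0$, which is the conclusion.
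\end{proof}

Let $Z_r=B_r(x_0)\times(t_0-r^{2s},t_0]$.

\begin{prop}\label{prop:osc}
Let $R\le1$ and $|u|\le1$, and suppose Lemma \ref{lem:en}(2) holds for $\pm u$ on $Z_R$. Assume that for some $B,\kappa>0$ and all $r\le R$,
\[
r^{2s-1}\Big(\fint_{Z_r}|b|^q\Big)^{1/q}\le B,\qquad r^{2s}\Big(\fint_{Z_r}|f|^q\Big)^{1/q}+\osc_{Z_r\cap\{x\in\Ol\}}u\le B\Big(\frac rR\Big)^\kappa.
\]
Then $\osc_{Z_r}u\le C(r/R)^\alpha$ for $r\le R$, with $\alpha>0$ and $C$ independent of $R$.
\end{prop}

\begin{proof}
We choose $\vartheta$ small, and then $\alpha\le\min\{\kappa,s/2\}$ small. With $r_j=\vartheta^jR$, we show by induction that $\osc_{Z_{r_j}}u\le2\vartheta^{j\alpha}$. The case $j=0$ is clear. Assume the claim up to $j$, and let $c_j$ be the midpoint of the range of $u$ on $Z_{r_j}$.

Set $r=\sqrt\vartheta\,r_j$ if $B_{4\sqrt\vartheta r_j}(x_0)$ misses $\Ol$, and $r=5\sqrt\vartheta\,r_j$ otherwise. Let
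\[
\tilde u(x,t)=\vartheta^{-j\alpha}\left(u(x_0+rx,t_0+r^{2s}t)-c_j\right),\qquad-1\le t\le0.
\]
Then $|\tilde u|\le1$ on $B_S$, where $S=1/(5\sqrt\vartheta)$. For $|y|\ge S$, the earlier steps and the bound $|u|\le1$ give $|\tilde u(y)|\le2(25|y|^2)^\alpha\le C|y|^s$.

In the first case the rescaled $\Ol$ misses $B_4$. We choose the sign so that $\pm\tilde u(\cdot,-\tau)\le0$ on half of $B_1$. In the second case the rescaled $\Ol$ meets $B_{4/5}$, so it has measure at least $c$ in $B_1$ by \eqref{eq:geom}. The oscillation of $\tilde u$ over its intersection with $B_5$ is at most $C\vartheta^{\kappa/2}\le\frac12$. We choose the sign so that $\pm\tilde u\le\frac14$ there.

In either case put $v=\min\{1,\frac43(\pm\tilde u-\frac14)\}$. The functions $(v-\psi)_+$ of Lemma \ref{lem:growth} vanish on the rescaled $\Ol$. So \eqref{eq:en2} applies to them, once $\psi$ is enlarged outside $B_4$ to lie above $\frac43(\pm\tilde u-\frac14)$. The truncation at $1$ acts only outside $B_S$, and adds at most $C\int_{|y|>S}|y|^{-n-s}dy=CS^{-s}$ to the source. The rescaled $f$ has $L^q$ norm at most $C\vartheta^{\kappa/2}$, and the rescaled drift has $L^q$ norm at most $CB$.

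For small $\vartheta$, Lemma \ref{lem:growth} thus applies with a fixed $\sigma$. It gives $\pm\tilde u\le1-\frac38\theta$ on $B_1\times[-\tau/2,0]$. This set contains the rescaled $Z_{r_{j+1}}$ if $\vartheta^s\le\tau/2$. The induction closes provided $\vartheta^\alpha\ge1-\frac3{16}\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Normalize so that the sum of the three norms is $1$. If $b\ne0$, then $p>n$, and also $p>1+\frac n{2s}$ because $n\ge2$. So we may decrease $q$ to have $q\le p$. Proposition \ref{prop:loc} bounds the oscillation over $Z_r\cap\{x\in\Ol\}$ by a power of $r$. The hypotheses of Proposition \ref{prop:osc} on $b$ and $f$ follow from H\"older's inequality. Apply that proposition at each point of $B_{R/2}\times(-R/2,0]$, on a cylinder of fixed small size.
\end{proof}

We also need the interior estimate of \cite{CV} in a form which displays the dependence on $\|b\|_{L^\infty}$.

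\begin{cor}\label{cor:bmo}
Let $s=\frac12$, and let $u$ be a weak solution of $(P^*)$ on $\Rn\times[t_0-\tau,t_0]$, where $\tau\le1$. Assume $|u|$, $|f|$ and $\|b(t)\|_{BMO}$ are at most $L$, and $|b|\le M$ with $M\ge2$. Then, for $x_0\in\Or$,
\[
\int_0^{\min\{d(x_0),\tau\}}\sup_{|y-x_0|\le\sigma}|u(y,t_0)-u(x_0,t_0)|\,\frac{d\sigma}\sigma\le C\log M,
\]
where $C$ depends only on $n,\lambda,\Lambda,L$.
\end{cor}

\begin{proof}
Let $R=\min\{d(x_0),\tau\}/(4M)$. By Carath\'eodory's theorem, there is a Lipschitz path with $Y(t_0)=x_0$ and
\[
\dot Y(t)=\fint_{B_{t_0-t}(Y(t))}b(\cdot,t).
\]
Since $|\dot Y|\le M$, the balls $B_R(Y(t))$ stay in $\Or$ for $t\ge t_0-R$. In the frame $x\mapsto x+Y(t)$, identity \eqref{eq:en2} holds on $B_R$ with a translated kernel and with the drift $\tilde b=b(x+Y(t),t)-\dot Y(t)$. By the John-Nirenberg inequality,
\[
\Big(\fint_{B_r}|\tilde b(\cdot,t)|^q\Big)^{1/q}\le CL\Big(1+\log\frac r{t_0-t}\Big),\qquad0<t_0-t<r.
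\]
The $q$th power of the right side has bounded average in $t$. So Proposition \ref{prop:osc} applies, with only the first case of its proof occurring. It bounds the supremum in the statement by $C\min\{1,(\sigma/R)^\alpha\}$, where $C,\alpha$ are independent of $M$. Now integrate.
\end{proof}

\section{Global Results for the Nonlinear Problem}

We now use the coefficients of \eqref{eq:model}. The function $f$ is as in Theorem \ref{thm:main}.

\subsection{Interior Regularity and the Strong Form}

\begin{lem}\label{lem:int}
Let $u\in C^{\alpha_*}(\Rn\times[t_1,t_2])$, with $\nabla u\in L^2_{\rm loc}(\overline{\Ol}\times(t_1,t_2))$. Let $b$ be continuous, divergence free, and bounded in $C^{\alpha_*}(\Rn)$ uniformly in $t$. Suppose $u$ solves \eqref{eq:model} with this $b$, or $(P^*)$, and put $\mu=\nu_2/\nu_1$.
\begin{enumerate}
\item On $\Or\times(t_1,t_2)$, $u$ is $C^1$, is locally $C^{1,\alpha'}$ in $x$ for some $\alpha'>0$, and satisfies $\cP u=f$ pointwise.
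\item Let $0<4r\le\min\{d(x_0),t_0-t_1,1\}$ and $0<\alpha<1$. Suppose
\[
|u(x,t)-u(y,t')|\le N(|x-y|+|t-t'|)^\alpha
\]
for $x\in B_{4r}(x_0)$, $y\in\Rn$ and $t,t'\in[t_0-4r,t_0]$. Then $|\nabla u|+|\cL u|\le Cr^{\alpha-1}$ at $(x_0,t_0)$, with $C$ independent of $r,x_0,t_0$. The same bound holds for the truncations of the integral $\cL u$, and for $\partial_tu$ if $x_0\in\Or$.
\item For all $\phi\in C_c^\infty(\Rn\times(t_1,t_2))$,
\begin{equation}\label{eq:neu}
\int\!\!\int_{\Ol}\Big(-u\,\partial_t\phi+\ip{\nabla u}{\nabla\phi}+\big(\ip b{\nabla u}+\mu\cL u-f\big)\phi\Big)=0.
\end{equation}
Moreover, if $u$ solves $(P^*)$, then it solves \eqref{eq:model}.
\end{enumerate}
\end{lem}

\begin{proof}
The two formulations agree for test functions supported off $\Gamma$. We first prove (2). If $x_0\in\Ol$, then $|\cL u|\le Cr^{\alpha-1}$ on $B_{2r}(x_0)$ directly from the hypothesis. The gradient bound is then the interior estimate for the heat equation with bounded drift and source, on $B_r(x_0)\times(t_0-r^2,t_0]$.

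If $x_0\in\Or$, rescale $x$ and $t$ by $r$ about $(x_0,t_0)$, and put $\tilde u=r^{-\alpha}(u-u(x_0,t_0))$. Let $\cL_0v=2\,P.V.\int[v(x)-v(y)]|x-y|^{-n-1}dy$, a multiple of $(-\triangle)^{1/2}v$. Let $\chi$ be a cutoff in $B_2\times(-2,0]$ equal to $1$ on $B_1\times[-1,0]$. Let $\chi_1(x)$ be a cutoff in $B_4$ equal to $1$ on $B_3$. In the rescaled variables,
\[
\cL_0(\chi\tilde u)-\chi\cL\tilde u=[\cL_0,\chi](\chi_1\tilde u)+\chi\Big((2-\nu_1)V\tilde u+\int(1-\chi_1(y))\tilde u(y)k\,dy\Big),
\]
where
\[
[\cL_0,\chi]v=v\cL_0\chi-2\int\frac{[\chi(x)-\chi(y)][v(x)-v(y)]}{|x-y|^{n+1}}\,dy.
\]
This commutator maps $C^\alpha$ to $C^{\alpha/2}$. Indeed, the increments of $v(x)-v(x+z)$ under a shift $h$ are at most $C|z|^{\alpha/2}|h|^{\alpha/2}$. Hence $v=\chi\tilde u$ is a distributional solution on $\Rn\times(-4,0)$ of
\[
\partial_tv+\ip b{\nabla v}+\cL_0v=\tilde f,
\]
where $\tilde f$ is bounded in $L^\infty_t(C^{\alpha'}\cap L^1)$ for some $\alpha'>0$.

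Mollify $b$ and $\tilde f$, and let $v_\epsilon$ be the smooth solutions which vanish for $t\le-3$. By the maximum principle and (T3), they are bounded in $L^\infty_tC^{1,\alpha'}$. Given a test function $\psi$, solve $-\partial_t\phi_\epsilon-\ip{b_\epsilon}{\nabla\phi_\epsilon}+\cL_0\phi_\epsilon=\psi$ with $\phi_\epsilon(0)=0$. For the same reasons, $\phi_\epsilon$ and $\nabla\phi_\epsilon$ are uniformly bounded, and so
\[
\iint(v-v_\epsilon)\psi=\iint\Big((\tilde f-\tilde f_\epsilon)\phi_\epsilon+v\ip{b-b_\epsilon}{\nabla\phi_\epsilon}\Big)\to0.
\]
Thus $v$ is bounded in $L^\infty_tC^{1,\alpha'}$. This gives the bounds in (2), the one for $\partial_tu$ coming from the equation. By interpolation $\nabla u$ and $\cL u$ are continuous in $\Or$, and (1) follows.

Taking $\alpha=\alpha_*$ in (2), we see that $\nabla u$, the truncations of $\cL u$, and $\partial_tu|_{\Or}$ are $O(\rho^{\alpha_*-1})$ locally in time. This function is locally integrable. As $u$ is continuous, $u(t)\in W^{1,1}_{\rm loc}(\Rn)$. We may therefore integrate by parts in the drift term, and move the nonlocal operators onto $u$ by dominated convergence. Call the left side of \eqref{eq:neu} $I(\phi)$. Then \eqref{eq:model} and $(P^*)$ become, respectively,
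\[
I(\phi)+\int\!\!\int_{\Or}(\cP u-f)\phi=0\qquad\text{and}\qquad I(\phi)+\mu\int\!\!\int_{\Or}(\cP u-f)\phi=0.
\]
In view of (1), both say that $I(\phi)=0$.
\end{proof}

\subsection{The Approximate Problem}

For $j\ge2$, put $\mu_j=\nu_2/\nu_1+1/j$. Below, constants may depend on $n,\Gamma,J,\nu_1,\nu_2,f$, $\|u_0\|_{L^2\cap L^\infty}$ and $T$, but not on $j$.

\begin{lem}\label{lem:approx}
There is a weak solution $u_j\in C([0,j];L^2)\cap L^2(0,j;H)$ of $(P^*)$ with $\mu=\mu_j$, $b=b_j:=\cR_ju_j$ and $u_j(0)=u_0$. For $T<j$,
\begin{equation}\label{eq:crude}
\sup_{t\le T}\left(\|u_j\|_{L^\infty}+\|u_j\|_X\right)+\sup_z\int_0^T\!\!\int_{\Ol\cap B_1(z)}|\nabla u_j|^2\le C.
\end{equation}
\end{lem}

\begin{proof}
For a given bounded divergence-free $b$, the form in $(P^*)$ is bounded on $H$ and satisfies G\aa rding's inequality. Lions' theorem gives a unique solution $u$ of the Cauchy problem. Let $l(t)=\sup(u_0)_++t\sup f_+$, and test with $v=(u-l(t))_+$. This gives $\frac d{dt}\int mv^2\le C\|b\|_{L^\infty}^2\int mv^2$. So we have the maximum principle
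\begin{equation}\label{eq:max}
u\le\sup(u_0)_++t\sup f_+,
\end{equation}
and likewise for $-u$.

Consider the closed convex set of $v\in L^2_{\rm loc}(\Rn\times[0,j])$ with $|v|\le\|u_0\|_{L^\infty}+j\|f\|_{L^\infty}$. Send $v$ to the solution with $b=\cR_jv$. These drifts are uniformly bounded, and the set is mapped into itself. The image is precompact by the Aubin-Lions lemma, and the map is continuous by linear uniqueness. The Schauder-Tychonoff theorem provides $u_j$.

Drop the index $j$, and let $\varphi=\varphi_{z,n-1/2}$. Since $u\in L^2(0,j;H)$, we may use \eqref{eq:en1} with $l=0$ and both signs for $\zeta=\xi$, and also for $\zeta=\xi_1:=\xi\min\{1,\dist(x,\Ol)\}$. By Lemma \ref{lem:wt}(1),
\begin{equation}\label{eq:gron}
\frac d{dt}\int u^2(m\varphi+\xi_1^2)+c\int_{\Ol}|\nabla u|^2\varphi\le C\int(u^2+f^2+|b|^2u^2)\varphi.
\end{equation}
Lemma \ref{lem:wt}(3) gives $\int|b|^2u^2\varphi\le C\|u\|_{L^\infty}^2\int u^2\varphi$. Lemma \ref{lem:wt}(2) gives
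\[
\int u^2\varphi\le\int u^2(m\varphi+\xi_1^2)+C\|u\|_{L^\infty}^2.
\]
Gronwall's inequality now yields \eqref{eq:crude}.
\end{proof}

\subsection{The Velocity Is Bounded}

This is the main nonlinear estimate.

\begin{prop}\label{prop:vel}
For $0<t_1<T<j$ we have $\|b_j\|_{L^\infty(\Rn\times[2t_1,T])}\le C$, where $C$ also depends on $t_1$.
\end{prop}

\begin{proof}
Drop the index $j$. By Theorem \ref{thm:lin}, $u$ is H\"older continuous for positive times, with bounds that for now depend on $j$. So Lemma \ref{lem:int} applies. Since $u\in C_tL^2_x$, we also have $u\to0$ as $|x|\to\infty$, uniformly on $[t_1,T]$.

By \eqref{eq:crude} and \eqref{eq:bmo}, $b$ is bounded in $BMO$, and in $L^{2n}$ of every unit ball, independently of $j$. Proposition \ref{prop:loc} therefore gives $\|u\|_{C^\beta(\overline{\Ol}\times[t_1,T])}\le C$, with $\beta$ and $C$ independent of $j$. Let $U$ be the extension from (T2). Put $w=u-U$, which vanishes on $\overline{\Ol}$. Fix a constant $W_0\ge1$, independent of $j$, with $|w|\le W_0/2$.

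Let $[t_0-2\tau,t_0]\subset[t_1,T]$ with $\tau\le1$, and let $M=2+\sup|b|$ over this interval. We will show that
\begin{equation}\label{eq:log}
\|b(t_0)\|_{L^\infty}\le C\log(M/\tau).
\end{equation}
Set $\ell=N_0\log(M/\tau)$ and $r_0=e^{-\ell}$, with $N_0$ a large constant to be fixed last. In particular $r_0\le\tau$ and $\ell\ge2/\beta$.

\emph{Step 1: the modulus.} For a constant $\kappa\in(0,1]$ chosen below, solve
\[
\Sigma'=W_0-\kappa\log\Sigma,\qquad\Sigma(0)=1.
\]
On $[0,\infty)$ we have $1\le\Sigma<e^{W_0/\kappa}$. The function $W=\Sigma'$ is positive and satisfies $W'=-\kappa W/\Sigma$. For $r\le r_0$, define
\[
\omega(r)=W\Big(\frac1\ell\log\frac{r_0}r\Big),\qquad S(r)=\ell+\int_r^{r_0}\omega(\sigma)\frac{d\sigma}\sigma=\ell\,\Sigma\Big(\frac1\ell\log\frac{r_0}r\Big).
\]
Let $\omega=W_0$ for $r\ge r_0$. Then, for $r<r_0$,
\begin{equation}\label{eq:om}
r\omega'=\frac{\kappa\omega}S\le\frac\omega\ell,\qquad r^2|\omega''|\le\frac{C\omega}\ell,\qquad S\le e^{W_0/\kappa}\ell.
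\end{equation}
Consequently
\begin{equation}\label{eq:slow}
\omega(r')\le\omega(r)(r'/r)^{1/\ell}\qquad\text{for all }r'\ge r>0.
\end{equation}
Until Step 4 is complete, no constant depends on $\kappa$ or $N_0$.

Define $\Psi(x,t)=\omega(\rho(x)+t_0-t)$ for $x\in\Or$, and $\Psi=0$ on $\overline{\Ol}$. We claim that $|w|<\Psi$ on $\Or\times[t_0-r_0,t_0)$.

This is true at the initial time, and wherever $\rho\ge r_0$. Before any time less than $t_0$, $\Psi$ is bounded below on $\Or$. On the other hand, $w$ tends to zero at $\Gamma$, and by (T2) also at infinity within $\{\rho\le r_0\}$. So if the claim fails, there is a first contact point $(x,t)$, and $x\in\Or$. We treat the case $w(x,t)=\Psi(x,t)$, the other being symmetric.

Write $d=d(x)$ and $r=\rho(x)+t_0-t$. Since $\omega(r)\le W_0/2$, \eqref{eq:slow} gives $r\le2^{-\ell}r_0$. For large $N_0$ it follows that $d\le Cr\le r_0$, and that $\Psi(\cdot,t)$ is smooth on $B_{d/2}(x)$. At a first contact point $\nabla w=\nabla\Psi$, $\partial_tw\ge\partial_t\Psi$ and $\cL w\ge\cL\Psi$. Thus
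\begin{equation}\label{eq:touch}
\cP\Psi(x,t)\le\cP w(x,t).
\end{equation}

\emph{Step 2: the velocity at the contact point.} We split the integral in \eqref{eq:dini} into four ranges.
\begin{itemize}
\item The range $\sigma<d$ contributes at most $C\log M\le C\ell$, by Corollary \ref{cor:bmo}.
\item The range $d<\sigma<r$ contributes at most $C\log_+(r/d)$.
\item For $r<\sigma<r_0$ and $|y-x|\le\sigma$, we use $|w|\le\Psi$ at time $t$ together with \eqref{eq:slow}:
\[
|u(y,t)-u(x,t)|\le C\sigma^\beta+2\omega(r+C\sigma)\le C\sigma^\beta+C\omega(\sigma).
\]
So this range contributes at most $CS(r)$.
\item The range $r_0<\sigma<1$ contributes at most $C\ell$.
\end{itemize}
Since $\ell\le S(r)$ and $r\ge cd$, we conclude that $1+|b(x,t)|\le CS(r)\,r/d$. By \eqref{eq:om},
\begin{equation}\label{eq:transport}
|\partial_t\Psi+\ip b{\nabla\Psi}|\le C(1+|b|)\frac{\kappa\omega(r)}{rS(r)}\le C\kappa\,\frac{\omega(r)}d.
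\end{equation}

\emph{Step 3: the dissipation.} By \eqref{eq:V}, the part of $\cL\Psi(x)$ coming from $y\in\Ol$ is $\nu_1V(x)\omega(r)\ge c_0\omega(r)/d$. On $B_{d/2}(x)$, \eqref{eq:om} gives $|D^2\Psi|\le C\omega(r)/(\ell d^2)$. For the remaining $y\in\Or$, \eqref{eq:slow} gives
\[
\Psi(y)-\Psi(x)\le\omega(r)\Big[\big(1+C|x-y|/d\big)^{1/\ell}-1\Big].
\]
Each of these two regions thus contributes at least $-C\omega(r)/(\ell d)$. Therefore
\begin{equation}\label{eq:diss}
\cL\Psi(x,t)\ge\Big(c_0-\frac C\ell\Big)\frac{\omega(r)}d.
\end{equation}

\emph{Step 4: the contradiction.} By \eqref{eq:PU}, $|\cP w|\le CMd^{\beta-1}$ at $(x,t)$. Also,
\[
d^\beta\le Cr_0^\beta(r/r_0)^{1/\ell}\le Cr_0^\beta\,\omega(r).
\]
Combining this with \eqref{eq:touch}, \eqref{eq:transport} and \eqref{eq:diss},
\[
c_0\le C\kappa+C/\ell+CMr_0^\beta\le C\kappa+C/N_0+C2^{1-N_0\beta}.
\]
This is false for $\kappa$ small and $N_0$ large. Fix such constants. The claim follows, and by continuity $|w(\cdot,t_0)|\le\omega(\rho)$ on $\Or$.

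\emph{Step 5: conclusion.} Let $x\in\Rn$ be arbitrary, and set $r=\min\{\dist(x,\Ol),r_0\}$. We use \eqref{eq:dini} at time $t_0$. The range $\sigma<r$ contributes at most $C\log M$, by Corollary \ref{cor:bmo}, and the range $\sigma>r_0$ at most $C\ell$. For $r<\sigma<r_0$, the oscillation is at most $C\sigma^\beta+2\omega(2\sigma)$. Hence
\[
|b(x,t_0)|\le C\ell+CS(0^+)\le Ce^{W_0/\kappa}\ell,
\]
which is \eqref{eq:log}.

Finally let $\tau(t)=\frac14\min\{1,t-t_1\}$ and $N=\sup_{t_1<t\le T}\tau(t)\|b(t)\|_{L^\infty}$. This is finite because $K_j$ is integrable. With $\tau=\tau(t_0)$ we have $M\le2+2N/\tau$. So \eqref{eq:log} gives $N\le C\log(2+N)$, and hence $N\le C$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:vel} and Theorem \ref{thm:lin}, the $u_j$ are bounded in a H\"older space on each strip $\Rn\times[t_1,T]$. Here we use that Theorem \ref{thm:lin} is uniform as $\mu\to0$. A subsequence converges locally uniformly for $t>0$ to a function $u$. Also $b_j\to\cR u$ locally uniformly, and $\nabla u_j\rightharpoonup\nabla u$ in $L^2_{\rm loc}(\overline{\Ol}\times[0,\infty))$.

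By Lemma \ref{lem:int}, $u_j$ solves \eqref{eq:model} with drift $b_j$ and with $\nu_1\mu_j$ in place of $\nu_2$. The uniform H\"older bounds let us pass to the limit in the nonlocal terms by dominated convergence. So $u$ is a regular solution.

Let $\zeta$ be smooth with compact support in $\Ol$ or in $\Or$. The equation, \eqref{eq:en1} and \eqref{eq:crude} give, for $t\le1$ and uniformly in $j$,
\[
\Big|\int(u_j(t)-u_0)\zeta\Big|\le C_\zeta t,\qquad\int u_j^2(t)\zeta^2\le\int u_0^2\zeta^2+C_\zeta t.
\]
These bounds pass to $u$. As $u$ is bounded, they imply $u(t)\to u_0$ in $L^2_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2), existence]
We first show that if $|b_j|\le M$ on $[0,t']$, with $t'\le1$, then
\begin{equation}\label{eq:init}
\|u_j\|_{C^\alpha(\Rn\times[0,t'])}\le C,
\end{equation}
where $\alpha$ and $C$ depend on $M$ and $\|u_0\|_{C^\gamma}$, but not on $j$ or $t'$.

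Let $u_0^\epsilon$ be a mollification of $u_0$. Let $u^\epsilon$ solve the linear problem with drift $b_j$, source $f$ and initial value $u_0^\epsilon$. By \eqref{eq:max}, $|u_j-u^\epsilon|\le C\epsilon^\gamma$. Extend $u^\epsilon$ to $t<0$ by $u_0^\epsilon$. The extension solves $(P^*)$ if, for $t<0$, we take
\[
b=0,\qquad F=\nabla u_0^\epsilon,\qquad mf=\mu_j\cL u_0^\epsilon.
\]
Since $|\cL u_0^\epsilon|\le C\epsilon^{-2}\log(2/\rho)$, Theorem \ref{thm:lin} gives $\|u^\epsilon\|_{C^{\alpha'}}\le C\epsilon^{-2}$ for some $\alpha'>0$. So increments of $u_j$ over a distance $\delta$ are at most $C(\epsilon^\gamma+\epsilon^{-2}\delta^{\alpha'})$. Optimizing in $\epsilon$ proves \eqref{eq:init}.

By \eqref{eq:init}, the increments of $u_j(t')-u_0$ at scale $\sigma$ are at most $C\min\{t',\sigma\}^\alpha$. Then \eqref{eq:dini} and \eqref{eq:crude} give
\[
\|b_j(t')\|_{L^\infty}\le M_0+C(M)(t')^{\alpha/2},
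\]
with $M_0$ independent of $M$ and $j$; also $\|b_j(0)\|_{L^\infty}\le M_0$. Take $M=M_0+1$. Since $\|b_j(t)\|_{L^\infty}$ is continuous in $t$, it stays below $M$ on an interval independent of $j$. Thus \eqref{eq:init} holds on that interval, and it passes to the limit $u$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}(2), uniqueness]
Let $u,\tilde u\in C^\alpha(\Rn\times[0,T])$ be regular solutions with the same data, where $\alpha<1$. Put $w=u-\tilde u$, $b=\cR u$ and $h=-\ip{\cR w}{\nabla\tilde u}$. The drift $b$ is bounded. By Lemma \ref{lem:int}, $\cP w=h$ in $\Or$, and $w$ satisfies \eqref{eq:neu} with $h$ in place of $f$. The same lemma gives $|\nabla\tilde u|\le C(\rho^{\alpha-1}+t^{\alpha-1})$.

Take $\varphi=\varphi_{0,n-1/4}$. Since $w$ is bounded in $L^\infty\cap X$, Lemma \ref{lem:wt}(2) shows that $\int w^2\rho^{\epsilon-1}\varphi$ is bounded in time for every $\epsilon>0$. By Lemma \ref{lem:wt}(3),
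\begin{equation}\label{eq:h}
\int(w^2+|hw|)\varphi\le C\int w^2(\rho^{\alpha-1}+t^{\alpha-1})\varphi.
\end{equation}

The next two computations are to be done with $(\xi-1/R)_+$ in place of $\xi$, on compact subintervals of $(0,T)$. They are then justified by the bounds of Lemma \ref{lem:int}; note that $\rho^{\alpha-1}$ is locally in the dual of $H^1(\Ol)$. This replacement increases neither $\xi$ nor its increments, so the error bounds are uniform in $R$. We integrate in time and let $R\to\infty$ before absorbing any of the nonlocal errors.

First test \eqref{eq:neu} with $w\xi^2$, and add $\mu$ times the equation in $\Or$ multiplied by $w\xi^2$. Here $\mu=\nu_2/\nu_1$ may be zero. The nonlocal terms combine to $\mu\int_{\Rn}w\xi^2\cL w$. By the second inequality in \eqref{eq:alg}, this is at least $-C\int w^2N[\xi]$. Treating the drift as in Lemma \ref{lem:en}, we get
\begin{equation}\label{eq:U1}
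\frac d{dt}\int mw^2\varphi+\int_{\Ol}|\nabla w|^2\varphi\le C\int(w^2+|hw|)\varphi.
\end{equation}

Next let $0<\epsilon<\min\{\alpha/2,1/4\}$ and $\zeta=\rho^\epsilon\xi$. Multiply the equation in $\Or$ by $w\zeta^2$ and integrate over $\Or$. The drift term equals $-\int_{\Or}w^2\zeta\ip b{\nabla\zeta}$, and the part of $\cL$ over $\Or\times\Or$ contributes at least $-\int_{\Or}w^2N[\zeta]$. By Lemma \ref{lem:wt}(4), their sum is at least
\[
-C\int_{\Or}w^2(\epsilon\rho^{2\epsilon-1}+1)\varphi,
\]
with $C$ independent of $\epsilon$. The part of $\cL$ over $\Or\times\Ol$ contributes at least
\[
\frac{\nu_1}2\int_{\Or}Vw^2\zeta^2-\frac{\nu_1}2\int_{\Ol}w^2(y)\int_{\Or}\frac{\zeta^2(x)}{|x-y|^{n+1}}\,dx\,dy.
\]
The inner integral is at most $C\rho^{2\epsilon-1}\varphi(y)$, by Lemma \ref{lem:wt}(1) and the inequality $\rho(x)\le|x-y|$. By \eqref{eq:V}, $V\ge c/\rho-C$. So for $\epsilon$ small, which we now fix,
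\begin{align}
\frac d{dt}\int_{\Or}w^2\rho^{2\epsilon}\varphi&+c\int_{\Or}w^2\rho^{2\epsilon-1}\varphi\nonumber\\
&\le C\int_{\Ol}w^2\rho^{2\epsilon-1}\varphi+C\int(w^2+|hw|)\varphi.\label{eq:U2}
\end{align}

Add a small multiple $\delta$ of \eqref{eq:U2} to \eqref{eq:U1}, and use Lemma \ref{lem:wt}(2) and \eqref{eq:h}. The quantity $E=\int mw^2\varphi+\delta\int_{\Or}w^2\rho^{2\epsilon}\varphi$ satisfies
\[
E'+c\int_{\Rn}w^2\rho^{2\epsilon-1}\varphi\le C\int_{\Rn}w^2(\rho^{\alpha-1}+t^{\alpha-1})\varphi.
\]
Let $\theta=(1-\alpha)/(1-2\epsilon)$, so that $\theta<1$. For every $\eta>0$ and $t\le T$,
\[
\rho^{\alpha-1}+t^{\alpha-1}\le\eta\rho^{2\epsilon-1}+C_\eta t^{-\theta}\rho^{2\epsilon}.
\]
Hence $E'\le Ct^{-\theta}E$. We have $w(t)\to0$ uniformly as $t\to0$, and $\int_{|x|>R}w^2\varphi\le CR^{-1/4}\|w\|_X^2$. So $E(0^+)=0$, and Gronwall's inequality gives $w=0$.
\end{proof}

\section{Optimal Regularity at a Smooth Interface}

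We work in the setting of Theorem \ref{thm:opt}. The function $\Theta$ is concave on $(0,1)$, with $\Theta(0^+)=c_n\nu_1>0$ and $\Theta(1^-)=-\infty$. It therefore has exactly one zero $\alpha_0$, is positive before it, and is negative after it. As in \cite{Kr,FR}, the barriers are powers of the distance.

\begin{lem}\label{lem:power}
Let $0<\gamma<1$ and $h=\min\{\dist(x,\Ol),1\}^\gamma$. As $(x,t)\to(x_0,t_0)$ with $x\in\Or$,
\[
\cP h=(\Theta(\gamma)+o(1))\,d^{\gamma-1}.
\]
\end{lem}

\begin{proof}
Near $x_0$ the function $d$ is $C^{1,1}$ on $\overline{\Or}$, and $\nabla d\to e$. Since $b$ is continuous, the drift term is $(\gamma\ip{b(x_0,t_0)}e+o(1))d^{\gamma-1}$.

The functions $y\mapsto d^{-\gamma}h(x+dy)$ are bounded in $C^{1,1}(B_{1/2})$ and by $(1+|y|)^\gamma$. They converge to $(1+\ip ye)_+^\gamma$, and the rescaled $\Ol$ converges to $\{\ip ye<-1\}$. By dominated convergence, and integration in the tangential variables,
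\[
d^{1-\gamma}\cL h\to c_n\Big(\nu_1+2\,P.V.\int_0^\infty\frac{1-r^\gamma}{(1-r)^2}\,dr\Big).
\]
Integrating by parts, the last integral equals
\[
-1+\gamma\,P.V.\int_0^\infty\frac{r^{\gamma-1}}{1-r}\,dr=\pi\gamma\cot\pi\gamma-1.\qedhere
\]
\end{proof}

We will also use a product rule. Let $\chi(x,t)$ be a smooth cutoff, and let $v$ be bounded, H\"older continuous, and regular enough in $\Or$ for $\cP v$ to be defined. Then
\begin{equation}\label{eq:prod}
\cP(\chi v)=\chi\cP v+v\cP\chi+O(1),\qquad|\cP\chi|\le C\log(2/\rho).
\end{equation}
The bounded term is $-\int[\chi(x)-\chi(y)][v(x)-v(y)]k\,dy$.

\begin{proof}[Proof of Theorem \ref{thm:opt}(1)]
Let $\alpha^*>0$ be the supremum of those $\alpha<1$ for which $u$ is $C^\alpha$ near $(x_0,t_0)$, and fix $\alpha<\alpha^*$. All statements below are made near this point.

By Lemma \ref{lem:int}, $u$ solves the heat equation in $\Ol$ with zero Neumann data and a source $f_1$ satisfying $|f_1|\le Cd^{\alpha-1}$. Cut $f_1$ off and extend it by zero. Then $\int_{B_r}|f_1(\cdot,t)|\le Cr^{n-1+\alpha}$ for all balls, so
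\[
\|D^ie^{\tau\triangle}f_1(t)\|_{L^\infty}\le C\tau^{(\alpha-1-i)/2},\qquad0\le i\le3.
\]
Integrating these bounds in $\tau$, split at the square of the parabolic distance, shows that the heat potential of $f_1$ is $C^{1+\alpha,(1+\alpha)/2}$. The difference of $u$ and this potential is caloric in $\Ol$ and has $C^{\alpha,\alpha/2}$ Neumann data. By (T4), $u|_{\overline{\Ol}}\in C^{1+\alpha,(1+\alpha)/2}$. It remains to show that $\alpha^*\ge\alpha_0$.

Suppose not. Fix $\gamma$ with $\alpha^*<\gamma<\min\{\alpha_0,(1+\alpha^*)/2\}$. Since $\gamma/(1+\gamma-\alpha^*)>\alpha^*$, we may take $\alpha$ so close to $\alpha^*$ that
\[
\beta:=\frac{1+\alpha}2>\gamma,\qquad\gamma':=\frac\gamma{1+\gamma-\alpha}>\alpha^*.
\]
By (T2) and the previous paragraph, there is $U\in C^\beta$ which agrees with $u$ on $\overline{\Ol}$ near $(x_0,t_0)$ and satisfies \eqref{eq:PU}. Choose a small neighborhood $\mathcal O$ in which this agreement holds, and in whose intersection with $\Or$ we have $\cP h\ge cd^{\gamma-1}$.

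Let $\chi$ be a cutoff in $\mathcal O$ equal to $1$ near $(x_0,t_0)$, and let $w=\chi(u-U)$. By \eqref{eq:prod}, $|\cP w|\le Cd^{\beta-1}$ in $\mathcal O\cap\Or$. A positive maximum of $\pm w-Nh$ would be attained in $\mathcal O\cap\Or$, and there $\cP(\pm w-Nh)\ge0$. This is impossible for large $N$. Hence $|u-U|\le Ch$ near $(x_0,t_0)$.

Consider two points at distance $\delta$ in space-time, the first at distance $r\ge0$ from $\Ol$. The values of $u$ at them differ by at most $C(r+\delta)^\gamma$. If $\delta<r/2$, they also differ by at most $C\delta r^{\alpha-1}$, by Lemma \ref{lem:int}. Use the first bound when $r\le2\delta^{1/(1+\gamma-\alpha)}$, and the second otherwise. In both cases the difference is at most $C\delta^{\gamma'}$. This contradicts the definition of $\alpha^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(2)]
By \eqref{eq:max} applied to $-u_j$, we have $u\ge0$. Since $\mu=0$ and $f=0$ on $\Ol$, testing \eqref{eq:neu} with $u\xi^2$ as in \eqref{eq:U1} gives $\frac d{dt}\int_{\Ol}u^2\varphi\le C\int_{\Ol}u^2\varphi$. So $u=0$ on $\overline{\Ol}$.

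At a zero of $u$ in $\Or$ we have $\cP u\le0$. Hence $u(x_1,t_0)>0$ at a point where $f(x_1)>0$. Let $\alpha_0<\gamma<1$. Choose a neighborhood $\mathcal O=B_r(x_0)\times(t_0-r,t_0+r)$ so small that $\cP h\le0$ in $\mathcal O\cap\Or$. Arrange also that $u\ge c$ on $B_r(x_1)$ during these times, and that the two balls are disjoint.

With $\chi$ as before, \eqref{eq:prod} gives $\cP(\chi h)\le C$ in $\mathcal O\cap\Or$. Thus $\cP(u-\epsilon\chi h)\ge-C\epsilon$ there. A negative minimum of $u-\epsilon\chi h$ would be attained in $\mathcal O\cap\Or$, and at that point
\[
\cP(u-\epsilon\chi h)\le-\int_{B_r(x_1)}u\,k\,dy\le-c',
\]
with $c'$ independent of $\epsilon$. For small $\epsilon$ this is impossible. So $u\ge\epsilon d^\gamma$ in $\Or$ near $(x_0,t_0)$, while $u=0$ on $\Gamma$. Since $\gamma>\alpha_0$ was arbitrary, the claim follows.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
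Let $v_i,\phi_j$, for $i,j\ge0$, be the Littlewood-Paley pieces of two Schwartz functions. Since $\dv b=0$, the derivative in $D[v_i,\phi_j]$ may be placed on the factor of lower frequency. If $i\le j$, Bernstein's inequality and $1+n/p\le2s$ give
\[
|D[v_i,\phi_j]|\le\|b\|_{L^p}\|\nabla v_i\|_{L^{2p/(p-2)}}\|\phi_j\|_{L^2}\le C\|b\|_{L^p}2^{2si}\|v_i\|_{L^2}\|\phi_j\|_{L^2}.
\]
The case $i>j$ is symmetric. As $2^{2s\min\{i,j\}}=2^{si}2^{sj}2^{-s|i-j|}$, summation gives the bound.

For smooth $v$ the identity is an integration by parts. In general, approximate $v$ strongly in $H^s$. The second argument of $D$ then converges weakly in $H^s$, and the right side converges by Sobolev embedding.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wt}]
Take $z=0$, and note that $\varphi$ is comparable to a constant on each unit ball.

For (1), the gradient bound is immediate, and it controls the part of $N[\xi]$ with $|x-y|\le1$. It remains to bound the second integral. If $|x|\le2$ or $|y|\ge|x|/2$, then $\varphi(y)\le C\varphi(x)$. Otherwise $|x-y|\ge|x|/2$, and $\int_{B_{|x|/2}}\varphi\le C|x|^{n-\kappa}$, which gives a contribution $C|x|^{-1-\kappa}$.

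By \eqref{eq:geom}, for $r\le1$ the average of $\rho^{\epsilon-1}$ on a ball of radius $r$ is at most $C_\epsilon$ times its infimum there. By Condition \ref{cond}(b), the set $\{d<1\}\cap B_R$ is covered by $CR^{n-1}$ unit balls. Since $\kappa>n-1$, the first part of (2) follows. For the second, bound $v^2$ on each vertical segment of a chart by $C\int(v^2+|\partial_nv|^2)dx_n$. Integrate against $\rho^{\epsilon-1}$, and sum over a cover by charts with bounded overlap.

On a ball $B$ of radius at least $1$, we have $\fint_B\rho^{\epsilon-1}\varphi\le C\fint_B\varphi\le C\inf_B\varphi$, because $\kappa<n$. Together with the estimate on small balls, this shows that $\rho^{\epsilon-1}\varphi$ is an $A_1$ weight. Part (3) is then the weighted Calder\'on-Zygmund theorem \cite[Chapter V]{St2}.

For (4), write
\[
\rho^\epsilon\xi(x)-\rho^\epsilon\xi(y)=\rho^\epsilon(x)[\xi(x)-\xi(y)]+\xi(y)[\rho^\epsilon(x)-\rho^\epsilon(y)].
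\]
By (1), the first term contributes at most $C\varphi(x)$, and so does the second for $|x-y|>1$. For $|x-y|\le1$ use
\[
|\rho^\epsilon(x)-\rho^\epsilon(y)|\le\epsilon\,\max\{\rho(x),\rho(y)\}^\epsilon\,\Big|\log\frac{\rho(y)}{\rho(x)}\Big|.
\]
The ball $|x-y|\le c\rho(x)$ contributes at most $C\epsilon^2\rho^{2\epsilon-1}\varphi(x)$. On the shell $|x-y|\approx2^i\rho(x)$, \eqref{eq:geom} bounds the mean square of the logarithm by $C(1+i)^2$. That shell therefore contributes at most $C\epsilon^2(1+i)^2(2^i\rho)^{2\epsilon-1}\varphi(x)$. These terms are summable in $i$, uniformly for $\epsilon\le\frac14$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.~P. Borthagaray and P. Ciarlet Jr., \emph{On some coupled local and nonlocal diffusion models}, arXiv:2505.19765.

\bibitem{CCV} L. Caffarelli, C.~H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

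\bibitem{CV} L. Caffarelli and A. Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. 171 (2010), 1903--1930.

\bibitem{CIN} P. Constantin, M. Ignatova and Q.-H. Nguyen, \emph{Global regularity for critical SQG in bounded domains}, arXiv:2312.12265.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{The obstacle problem for the fractional Laplacian with critical drift}, arXiv:1610.04200.

\bibitem{GQR} A. G\'arriz, F. Quir\'os and J.~D. Rossi, \emph{Coupling local and nonlocal evolution equations}, arXiv:1903.07108.

\bibitem{Gu} J. Guerand, \emph{Quantitative regularity for parabolic De Giorgi classes}, arXiv:1903.07421.

\bibitem{Ki} A. Kiselev, \emph{Nonlocal maximum principles for active scalars}, Adv. Math. 227 (2011), 1806--1826.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

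\bibitem{Kr} D. Kriventsov, \emph{Regularity for a local-nonlocal transmission problem}, Arch. Ration. Mech. Anal. 217 (2015), 1103--1149; arXiv:1404.1363.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{Liao} N. Liao, \emph{H\"older regularity for parabolic fractional $p$-Laplacian}, arXiv:2205.10111.

\bibitem{Li} G.~M. Lieberman, \emph{H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions}, Ann. Mat. Pura Appl. 148 (1987), 77--99.

\bibitem{Si} L. Silvestre, \emph{On the differentiability of the solution to an equation with drift and fractional diffusion}, Indiana Univ. Math. J. 61 (2012), 557--584; arXiv:1012.2401.

\bibitem{St1} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

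\bibitem{St2} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SV} L.~F. Stokols and A.~F. Vasseur, \emph{H\"older regularity up to the boundary for critical SQG on bounded domains}, arXiv:1906.00251.

\end{thebibliography}

\end{document}
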